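# Splitting Hitting Formulas with Biased Coins

Claude

*Autonomous unpublished manuscript*

**Abstract.** A CNF is a hitting formula if no assignment falsifies two of its clauses. Filmus, Hirsch, Riazanov, Smal and Vinyals based the proof system Hitting on such formulas. They proved that a Hitting refutation with $m$ clauses can be turned into a tree-like resolution refutation of size $O(2^{2\log^3 m})$. We give a simpler proof, consisting of one union bound and an induction on $m$. It yields the stronger bound $2m^{1+\ln m}$, which answers a question from their paper. The same argument removes the number of variables from the Ehrenfeucht–Haussler bound on decision tree size.

We also reprove two other theorems of that paper. We obtain the exponential Hitting(⊕) lower bound for perfect matchings in $K_{n,n+2}$ directly, without communication complexity, and we give a short proof that Extended Polynomial Calculus p-simulates Hitting.

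## 1 Introduction

Propositional proof systems are compared by asking how much a refutation must grow when it is translated from one system to another [CR79]. One of the weakest systems in this comparison is tree-like resolution (tl-Res). Its refutations are essentially decision trees that query variables until a falsified clause is found.

In a *hitting formula*, the clauses are falsified on pairwise disjoint subcubes, so satisfiability can be decided by adding up volumes [Iwa89]. Peitl and Szeider [PS22] asked how hard these formulas are for resolution. Filmus, Hirsch, Riazanov, Smal and Vinyals [FHRSV24] studied this question through the proof system Hitting, where a CNF is refuted by weakening its clauses to an unsatisfiable hitting formula. Their central result is that tl-Res quasi-polynomially simulates Hitting, so hitting formulas are never exponentially hard for resolution.

Our main purpose is to simplify the proof of this theorem. We also treat their lower bound for the affine version Hitting(⊕), and their simulation of Hitting in Extended Polynomial Calculus (Ext-PC). None of our proofs uses a result of [FHRSV24]. Table 1 lists the bounds.

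| Statement | [FHRSV24] | This paper |
|---|---|---|
| tl-Res size, given a Hitting refutation with $m$ clauses | $O(2^{2\log^3 m})$, Theorem 4.2 | $2m^{1+\ln m}$, Theorem 3.1 |
| Hitting(⊕) size of perfect matching in $K_{n,n+2}$ | $2^{\Omega(n)}$, Theorem 6.9 | at least $2^{(n-4)/12}$, Theorem 4.1 |
| Ext-PC size, given a Hitting refutation | polynomial, Theorem 3.4 | polynomial, Theorem 5.1 |

*Table 1: The three theorems. Numbers in the middle column refer to the revised full version of [FHRSV24].*

### 1.1 Our results and methods

#### 1.1.1 Simulation of Hitting in tl-Res

The simplest earlier proof that we know is the one in [FHRSV24], which adapts an argument of Ehrenfeucht and Haussler [EH89] (see also [FK96]). It has four steps.

1. A union bound gives a clause of width at most $\log m$.
2. Averaging over this clause gives a literal that occurs often.
3. Splitting on this literal guarantees substantial progress in only one branch. The number $n$ of variables therefore enters as a second parameter. A two-parameter recurrence, or a count of paths with few turns of one kind, gives $n^{O(\log^2 m)}$ leaves.
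4. The parameter $n$ is bounded in terms of $m$.

We keep only the union bound, and apply it to biased coins. It then directly produces a variable whose two branches have $m_0$ and $m_1$ clauses with
$$m_0^K+m_1^K\le m^K,\qquad K=1+\ln m.$$
This is exactly the induction step for a tree with $m^K$ leaves.

Whether size $m^{O(\log m)}$ is achievable was left open in [FHRSV24, Sect. 4.1]. It is close to optimal: for every $\varepsilon>0$, some hitting formulas require tl-Res size $2^{\Omega(\log^{2-\varepsilon}m)}$ [FHRSV24, Theorem 4.14]. We neither use nor reprove that separation.

Bounding a tree by a potential that is shared between the two branches is standard in the analysis of splitting algorithms [Kul99]. A power of the number of terms serves as such a potential in [BFS26, Lemma 3.1]. Unequal probabilities for the two answers also appear in the asymmetric Prover–Delayer game [BGL13]. The step that we believe to be new is to prove that a good variable exists by using the shares of the potential as the biases of a random assignment.

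#### 1.1.2 A lower bound for Hitting(⊕)

The proof in [FHRSV24] xorifies the formula and converts a refutation into a solution of the linear program for the partition bound [JK10]. It then adapts a randomized reduction of Itsykson and Riazanov [IR21] to this program, and invokes the lower bound for set disjointness [Raz92, JK10]. Another route is the recent $2^{O(\log^3 m)}$ simulation of Hitting(⊕) by tree-like Res(⊕), due to Braulov, Filmus and Smal [BFS26]. Combined as a black box with the lower bound of [IR21], it gives only $2^{\Omega(n^{1/3})}$.

We work with the affine subspaces themselves. The only inequality needed, besides a union bound, is that a distribution on $s$ points has entropy at most $\log s$. The idea of turning four matching edges into two stars comes from [IR21]. Hiding a star by a random permutation follows [RW92, IR21, FHRSV24]. The overall plan, an entropy bound per coordinate followed by a cut-and-paste step, resembles the disjointness proof of [BJKS04].

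#### 1.1.3 Simulation of Hitting in Ext-PC

The polynomial simulation in [FHRSV24] formalizes the identity test of Raz and Shpilka [RS05] using layers of extension variables. Uezato and Sonoda [US26] carried out such a test in $\mathsf{TC}^0$-Frege. Braulov, Filmus and Smal [BFS26] gave a short proof that even Nullstellensatz with dual variables suffices, by choosing among three splitting identities and solving a recurrence for sparsity.

For the original theorem, the first of these identities and the dimension bound of [RS05] are enough. Both ingredients are known, the saving over [BFS26] is modest, and their conclusion is stronger. We include the argument because it takes only a few lines.

### 1.2 Further research

**The exact cost of the simulation.** Are there unsatisfiable hitting formulas with $m$ clauses that require tl-Res size $m^{\Omega(\log m)}$?

**Affine partitions.** Can the bound $2^{O(\log^3 m)}$ of [BFS26] also be lowered to $m^{O(\log m)}$? Our argument biases all possible queries independently, which cannot be done for parities.

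## 2 Basic definitions

### 2.1 Basic notation

We write $\log$ for the binary logarithm. Clauses and terms are sets of literals with no complementary pair. For a CNF $F$ and a literal $\ell$, the formula $F|_\ell$ results from making $\ell$ true: the clauses containing $\ell$ are deleted, and $\bar\ell$ is erased from the others.

A *decision tree for $F$* queries variables and labels each leaf with a clause of $F$ falsified by the path to that leaf. A tree with $L$ leaves gives a tl-Res refutation of *size* (number of clauses) at most $2L-1$. To see this, go from the leaves to the root. At a node querying $x$, resolve the clauses of the two children if both mention $x$, and otherwise keep one that does not. Every node receives a clause falsified by its path, so the root receives the empty clause.

### 2.2 Hitting formulas and proof system

**Definition 2.1 (Hitting [FHRSV24]).** A CNF $H$ is a *hitting formula* if for any two of its clauses $C,D$ there is $\ell\in C$ with $\bar\ell\in D$. A Hitting *refutation* of $F$ is an unsatisfiable hitting formula in which every clause contains a clause of $F$. Its size is its number of clauses.

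If $H$ is an unsatisfiable hitting formula, then so is $H|_\ell$. Indeed, neither of two surviving clauses contains $\ell$, so they conflict on some other variable.

### 2.3 Other proof systems

**Definition 2.2 (Hitting(⊕) [FHRSV24]).** A Hitting(⊕) refutation of a CNF $F$ in $N$ variables is a partition of $\mathrm{GF}(2)^N$ into affine subspaces, on each of which some clause of $F$ is identically false. Its size is the number of subspaces.

In Polynomial Calculus, a refutation derives the polynomial $1$ from the input polynomials and the axioms $x^2-x$ by taking linear combinations and multiplying by variables. Ext-PC also allows axioms $y-q$, where $y$ is a new variable and $q$ is a polynomial in earlier variables. As in [FHRSV24], we introduce *dual variables* $\bar x$ by the axioms $x+\bar x-1$, and encode a clause $C$ by the monomial $M_C=\prod_{\ell\in C}\bar\ell$. Boolean assignments always give $\bar x$ the value $1-x$.

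## 3 tl-Res quasi-polynomially simulates Hitting

The main theorem of this paper is the following.

**Theorem 3.1.** *A CNF with a Hitting refutation of size $m$ has a tl-Res refutation of size at most $2m^{1+\ln m}$.*

For $m\ge2$ we have $m^{1+\ln m}\le 2^{2\log^2m}$, so this implies the bound $O(2^{2\log^3 m})$ of [FHRSV24].

### 3.1 Proof of Theorem 3.1

We first state the union bound that finds the splitting variable.

**Lemma 3.2.** *Let $H$ be an unsatisfiable CNF with $m$ clauses, none of them empty. Suppose that the literals have weights $p(\ell)>0$ such that $\prod_{\ell\in C}p(\bar\ell)\le 1/m$ for every clause $C$. Then $p(x)+p(\bar x)\le1$ for some variable $x$.*

*Proof.* Suppose not. Assign the variables independently, making $\ell$ true with probability $p(\ell)/(p(\ell)+p(\bar\ell))<p(\ell)$. Each clause is falsified with probability less than $1/m$, so some assignment satisfies $H$, a contradiction. ∎

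*Proof of Theorem 3.1.* A decision tree for a Hitting refutation of $F$ also finds a falsified clause of $F$. It therefore suffices to fix $K$ and prove the following by induction on $m$:

> An unsatisfiable hitting formula $H$ with $m$ clauses, where $1+\ln m\le K$, has a decision tree with at most $m^K$ leaves.

If $m=1$, the clause is empty and one leaf suffices. Let $m\ge2$, so that no clause is empty. Let $d(\ell)$ be the fraction of clauses containing $\ell$, and put $p(\ell)=e^{-Kd(\ell)}$. Every clause $C$ conflicts with the other $m-1$ clauses, hence
$$K\sum_{\ell\in C}d(\bar\ell)\ \ge\ (1+\ln m)\Bigl(1-\frac1m\Bigr)\ \ge\ \ln m,$$
where the last step is $1+\ln m\le m$. So Lemma 3.2 applies and gives a variable $x$ with $p(x)+p(\bar x)\le 1$. In particular, $d(x)$ and $d(\bar x)$ are positive.

Query $x$. For $\ell\in\{x,\bar x\}$, the formula $H|_\ell$ has $(1-d(\ell))m<m$ clauses. By induction it has a tree with at most $(1-d(\ell))^Km^K\le p(\ell)\,m^K$ leaves. The two trees together have at most $m^K$ leaves. ∎

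**Remark 3.3.** The simulation is constructive. Fix the integer $K=\lceil1+\ln m\rceil$, and always query a variable minimizing $m_0^K+m_1^K$, where $m_0,m_1$ count the clauses left in the two branches. This takes polynomial time per node. The proof shows that the minimum is at most the $K$-th power of the current number of clauses, so the tree has at most $m^K$ leaves.

### 3.2 Bonus: decision trees from DNF covers

Suppose that an $n$-variable function and its negation have DNFs with $N$ terms in total. Ehrenfeucht and Haussler [EH89] construct a decision tree of size $2^{O(\log^2N\log n)}$. Jukna, Razborov, Savický and Wegener [JRSW99] give functions that require size $2^{\Omega(\log^2N)}$. Lemma 3.2 closes this gap.

**Theorem 3.4.** *If $f$ and $\lnot f$ have DNFs with $r\ge1$ and $s\ge1$ terms, then $f$ is computed by a decision tree with at most $(e\,rs)^{\ln(r+s)}$ leaves.*

*Proof.* Fix $K$. We prove the bound $(e\,rs)^K$ whenever $\ln(r+s)\le K$, by induction on $rs$. Consider the $rs$ pairs formed by one term of each DNF. Let $d(\ell)$ be the fraction of pairs in which some term contains $\bar\ell$, and put $p(\ell)=e^{-Kd(\ell)}$.

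Every term $T$ conflicts with all terms of the other DNF. Thus $T$ is nonempty and $\sum_{\ell\in T}d(\ell)\ge1$, which gives $\prod_{\ell\in T}p(\ell)\le1/(r+s)$. The negations of all $r+s$ terms form an unsatisfiable CNF, so Lemma 3.2 gives $x$ with $p(x)+p(\bar x)\le1$.

Query $x$. Making $\ell\in\{x,\bar x\}$ true leaves $(1-d(\ell))rs<rs$ pairs. If some pair remains, induction gives a subtree with at most $p(\ell)(e\,rs)^K$ leaves. Otherwise the restricted function is constant and $p(\ell)=e^{-K}$, so a single leaf satisfies the same bound. Adding the two bounds completes the proof. ∎

## 4 A lower bound for Hitting(⊕)

The formula $\mathrm{PM}_G$ has a variable for every edge of $G$. For every vertex, it has a clause requiring at least one incident edge and clauses forbidding each pair of incident edges. We view an assignment both as a subgraph of $G$ and as a vector in $\mathrm{GF}(2)^{E(G)}$.

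**Theorem 4.1.** *For $n\ge5$ and $G=K_{n,n+2}$, every Hitting(⊕) refutation of $\mathrm{PM}_G$ has size at least $2^{(n-4)/12}$.*

The idea is to start with graphs in which only one vertex has the wrong degree. A small refutation must keep pointing to this vertex after we create an identical second one, and this contradicts symmetry.

### 4.1 Two families of graphs

Denote the left vertices by $u_0,\dots,u_{n-1}$ and the right vertices by $v_1,\dots,v_{n+2}$. Let $z_0$ consist of the edges $u_iv_i$ for $1\le i\le n-1$ and the star joining $u_0$ to $v_n,v_{n+1},v_{n+2}$. Adding the four-cycle
$$c_{i,j}=u_iv_i+u_jv_j+u_iv_j+u_jv_i$$
to $z_0$ exchanges the partners of $u_i$ and $u_j$. Put $k=\lfloor(n-3)/2\rfloor$ and
$$W=\operatorname{span}\{c_{2i+1,2i+2}:2\le i\le k\},\qquad U=z_0+W,\qquad U'=U+c_{1,2}+c_{1,3}+c_{1,4}.$$

In every graph of $U$, the only vertex of degree other than $1$ is $u_0$.

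In the graphs of $U'$, the edges $u_1v_1,\dots,u_4v_4$ are replaced by two stars. One joins $u_1$ to $v_2,v_3,v_4$, and the other joins $v_1$ to $u_2,u_3,u_4$. Hence every graph of $U'$ is fixed by the permutation
$$\tau=(u_0\ u_1)(v_2\ v_n)(v_3\ v_{n+1})(v_4\ v_{n+2}).$$

### 4.2 Proof of Theorem 4.1

Take a refutation with $s$ subspaces, which we call *parts*. Label each part with a vertex whose degree differs from $1$ throughout the part. Now apply a uniformly random permutation of each side of $G$ to the parts and their labels. The result is a random, correctly labelled refutation of size $s$, and its distribution is invariant under such permutations. Write $A(z)$ for its part containing $z$.

**Lemma 4.2.** *For every $z\in U$ and $j\in\{2,3,4\}$,*
$$\Pr\bigl[A(z)\cap(U+c_{1,j})=\varnothing\bigr]\le\frac{\log s}{k}.$$

*Proof.* A graph in $Q=U\cup(U+c_{1,j})$ chooses one of the two perfect matchings in each of $k$ vertex-disjoint copies of $K_{2,2}$, and agrees with $z_0$ elsewhere. These choices identify $Q$ with $\{0,1\}^k$. The event in the statement says that the coordinate corresponding to $c_{1,j}$ is constant on $A(z)\cap Q$.

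Exchanging two of the copies exchanges two coordinates, and exchanging the right vertices of one copy flips its coordinate. By invariance, the probability $q$ that coordinate $i$ is constant on $A(y)\cap Q$ is therefore the same for all $i$ and all $y\in Q$.

A subset of $\{0,1\}^k$ of density $\mu>0$ has at most $\log(1/\mu)$ constant coordinates. Put $\mu_A=|A\cap Q|/|Q|$. Summing over $i$ and averaging over $y\in Q$, we get
$$kq\ \le\ \mathbf E\sum_{A:\,\mu_A>0}\mu_A\log\frac1{\mu_A}\ \le\ \log s,$$
because the numbers $\mu_A$ form a distribution on at most $s$ points. ∎

*Proof of Theorem 4.1.* Call a part *good* if it meets $U$ and each of $U+c_{1,2}$, $U+c_{1,3}$, $U+c_{1,4}$. By Lemma 4.2, the expected fraction of $U$ covered by good parts is at least $1-3(\log s)/k$.

Let $A$ be good. Its label is $u_0$, since it meets $U$. Choose $z\in A\cap U$ and $z_j\in A\cap(U+c_{1,j})$, and put $h=\sum_{j=2}^4(z_j-z)$. Then $A+h=A$ because $A$ is affine, and $U+h=U'$ because $z_j-z\in c_{1,j}+W$. Hence $|A\cap U'|=|A\cap U|$. So the expected fraction of $U'$ covered by parts labelled $u_0$ is at least $1-3(\log s)/k$.

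By invariance under $\tau$, parts labelled $u_1$ cover the same expected fraction of $U'$ as parts labelled $u_0$. The parts are disjoint, so this fraction is at most $1/2$. Therefore $\log s\ge k/6\ge(n-4)/12$. ∎

## 5 Ext-PC p-simulates Hitting

**Theorem 5.1.** *Over every finite field, Ext-PC p-simulates Hitting, using no extension variables other than the dual variables.*

*Proof.* Let $H$ be a Hitting refutation of size $m$ in the variables $x_1,\dots,x_n$. Each $M_C$ with $C\in H$ is an input monomial multiplied by variables. It thus suffices to derive $P=1-\sum_{C\in H}M_C$, which vanishes on all Boolean assignments.

Let $V_t$ be the span of the polynomials obtained from $P$ by Boolean assignments to $x_1,\dots,x_t$ and their duals. Then $P\in V_0$ and $V_n=\{0\}$. All members of $V_t$ are combinations of the same $m+1$ monomials, namely $1$ and the $M_C$ with their factors of index at most $t$ erased. Hence $\dim V_t\le m+1$. The two restrictions of the members of a basis of $V_{t-1}$ span $V_t$, so Gaussian elimination finds bases of all these spaces in polynomial time.

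We derive these bases in the order $V_n,\dots,V_0$, starting from the empty basis. Write a basis element of $V_{t-1}$ as $R=x_tR_1+\bar x_tR_0+R_*$, where $R_0,R_1,R_*$ contain neither $x_t$ nor $\bar x_t$. Then
$$R=x_t(R_1+R_*)+\bar x_t(R_0+R_*)-(x_t+\bar x_t-1)R_*.$$
The polynomials $R_1+R_*$ and $R_0+R_*$ are the restrictions of $R$, so they are combinations of the basis of $V_t$ already derived. The last summand is derived from an axiom, one monomial of $R_*$ at a time.

In total we derive at most $n(m+1)$ basis elements, each using $O(nm)$ lines with $O(m)$ monomials. ∎

Over $\mathrm{GF}(2)$, read products as conjunctions, sums as parities and $\bar x$ as $\lnot x$. Each inference above then has a short Extended Frege proof from the ring laws. This recovers the p-simulation of Hitting by Extended Frege.
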